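# Multifraction reduction in Artin–Tits monoids: a counterexample to semi-convergence, and semi-convergence up to depth five

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dehornoy conjectured that multifraction reduction is semi-convergent for every Artin–Tits monoid (Conjecture A). We disprove this by exhibiting a nontrivial irreducible multifraction that represents the identity. His stronger Conjectures B, C and C_unif already fail in the affine type $\widetilde C_2$. In the positive direction, we prove that coprime fractions are unique in every Artin–Tits group. Hence Conjecture A holds up to depth 5, and every Artin–Tits group is quasi-lattice ordered by its monoid.

## 1. Introduction

Let $(m_{rs})$ be a Coxeter matrix on a finite set $S$. Let $M$ and $G$ be its Artin–Tits monoid and group. The monoid embeds in the group [Pa].

A *multifraction* of *depth* $n$ is a sequence $e_1/\cdots/e_n$ of elements of $M$. Its value is $e_1e_2^{-1}e_3e_4^{-1}\cdots\in G$. It is *unital* if its value is 1, and *trivial* if every entry is 1. Dehornoy [D1] defined a terminating, value-preserving rewrite system on multifractions, called *reduction*, which we recall in Section 2. It is *semi-convergent* if every unital multifraction reduces to a trivial one.

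**Conjecture A** [D2]. Reduction is semi-convergent for every Artin–Tits monoid.

The main result of [D2] is that semi-convergence solves the word problem. That paper also proposes Conjectures B, C and C_unif, proves the implications B ⇒ A and C_unif ⇒ C ⇒ A, and reports extensive computer tests in their favour.

### Previously known results

- All four conjectures hold in type FC [D1, D2].
- For arbitrary Artin–Tits monoids, Conjecture A holds in depth at most 3. Depths 4 and 5 are each equivalent to the uniqueness of coprime fractions, which was left open [D2, §6].
- Semi-convergence fails for certain interval monoids, which are not Artin–Tits monoids [DW].
- A weaker, "padded" form of Conjecture A holds in sufficiently large type [DHR].
- Uniqueness of coprime fractions is equivalent to $(G,M)$ being quasi-lattice ordered in Nica's sense. This was known in right-angled and spherical type [CL], and in type FC by the first item. In general, the weak quasi-lattice property was known [GLL, Lemma 2.3].

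A recent preprint [O] solves the word problem for all Artin–Tits groups by a categorical method. This gives the main intended consequence of Conjecture A, but does not decide the conjecture.

### New results

**Theorem 1.** Conjecture A is false. There is an Artin–Tits monoid on 12 generators, with labels in $\{2,3,6,\infty\}$, that has a nontrivial irreducible unital multifraction of depth 23.

All four conjectures are therefore false. The three stronger ones have much smaller counterexamples.

**Theorem 2.** In the three-generator Artin–Tits monoid of type $\widetilde C_2$, Conjectures C and C_unif fail in depth 4, and Conjecture B fails in depth 6.

Two elements of $M$ are *right coprime* if 1 is their only common right divisor.

**Theorem 3.** Let $M$ be any Artin–Tits monoid.

1. If $uv^{-1}=u_1v_1^{-1}$ in $G$, and both $(u,v)$ and $(u_1,v_1)$ are right coprime pairs in $M$, then $u=u_1$ and $v=v_1$.
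2. Every unital multifraction of depth at most 5 reduces to a trivial one. Conjecture B holds in depth 4.
3. Order $G$ by $g\le h$ if $g^{-1}h\in M$. Any two elements with a common upper bound have a least one. That is, $(G,M)$ is quasi-lattice ordered.

The proofs of Theorems 1 and 2 are elementary and can be checked by hand. Theorem 3 uses the standard action by spherical twists, but does not assume that this action is faithful.

## 2. Preliminaries

Write $u\le v$ if $u$ left-divides $v$, and $|u|$ for the length of $u$. We use the following facts from [BS]. The monoid $M$ is cancellative and has left and right gcds. Two elements with a common right multiple have a least one, $u\vee v$, and similarly on the left. For distinct $r,s\in S$ and $y\in M$,

$$
s\le ry\quad\Longrightarrow\quad m_{rs}<\infty\ \text{ and }\ \underbrace{srs\cdots}_{m_{rs}-1}\le y. \tag{D}
$$

Reversing words defines an anti-automorphism $u\mapsto\tilde u$ of $M$.

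### Reduction

For $z\in M$ and $1\le i<n$, the rule $R_{i,z}$ turns $e_1/\cdots/e_n$ into $f_1/\cdots/f_n$ when the following equations can be solved. Entries not mentioned are unchanged.

- For $i=1$: $e_1=f_1z$ and $e_2=f_2z$.
- For $i$ even: $e_{i+1}=zf_{i+1}$, the right lcm of $z$ and $e_i$ is $zf_i=e_iz'$, and $f_{i-1}=e_{i-1}z'$.
- For $i\ge3$ odd: $e_{i+1}=f_{i+1}z$, the left lcm of $z$ and $e_i$ is $f_iz=z'e_i$, and $f_{i-1}=z'e_{i-1}$.

We call $i$ the *level* of the rule. A multifraction is *irreducible* if no rule with $z\ne1$ applies.

For $s\in S$ and $u\in M$, write $s\perp u$ if $s\not\le uy$ for all $y\in M$. Every $z\ne1$ has a first and a last letter. So a multifraction is irreducible as soon as it satisfies the following three conditions.

- **(I1)** No generator right-divides both $e_1$ and $e_2$.
- **(I2)** For $i$ even, each generator $s$ that left-divides $e_{i+1}$ satisfies $s\perp e_i$.
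- **(I3)** For $i\ge3$ odd, each generator $s$ that right-divides $e_{i+1}$ satisfies $s\perp\tilde e_i$.

**Lemma 2.1.** Suppose $m_{ab}=3$, $m_{bt}=6$ and $m_{at}=2$. Then $a\perp btb$ and $t\perp ba$.

*Proof.* Suppose $a\le btb\,y$, with $|y|$ minimal. By (D), $tby=abz$ for some $z$. Hence $a\le tby$. Two more applications of (D) give $a\le by$ and $y=aby_1$. Therefore

$$abz=t\,bab\,y_1=t\,aba\,y_1=a\,tba\,y_1,$$

so $b\le t\cdot bay_1$. By (D), $btbtb\le bay_1$, that is, $ay_1=tbtb\,y_2$ for some $y_2$. A last application of (D) gives $a\le btb\,y_2$. Since $|y_2|=|y|-5$, this contradicts minimality.

Now suppose $t\le bay$. By (D), $ay=tbtbt\,z$ for some $z$. Then (D) gives $a\le btb\cdot tz$, which is impossible. ∎

## 3. Proof of Theorem 1

### 3.1 The monoid

The generators are

$$a,b,t,p,q,x\qquad\text{and}\qquad a',b',t',p',q',x'.$$

The Coxeter matrix is invariant under exchanging primed and unprimed letters. Its finite labels are the following, together with their images under that exchange.

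- Each of $a,b,t,p,q$ commutes with each of $a',b',t',p',q'$.
- $m_{ab}=3$, $m_{bt}=6$ and $m_{at}=2$.
- $m_{xa}=3$ and $m_{xq'}=6$.
- $x$ commutes with $b,t,p,q$ and $x'$.

All other labels are $\infty$. In particular, $p$ and $q$ have label $\infty$ with each other and with $a,b,t$, and $m_{xp'}=\infty$.

Put

$$X=xq'xq'x,\qquad Y=q'xq'xq',\qquad U=axba\,tbtb,\qquad V=axba\,tbtbt.$$

Define $X',Y',U',V'$ by exchanging primed and unprimed letters. For example, $X'=x'qx'qx'$.

The counterexample $\underline e=e_1/\cdots/e_{23}$ is given by the second column of the following table. The last two columns are explained in §3.3.

| $i$ | $e_i$ | generators to test | reason |
|---|---|---|---|
| 1 | $Y'$ | $x',\ q'$ | neither right-divides $Y'$ |
| 2 | $p\,q'X'$ | $q,\ p'$ | ∞ |
| 3 | $q\,p'$ | $p,\ q'$ | ∞ |
| 4 | $p\,q'$ | $q,\ p'$ | ∞ |
| 5 | $p'\,qabt$ | $q';\ b$ | ∞; (4) |
| 6 | $q'\,ab$ | $p'$ | ∞ |
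| 7 | $p'X$ | $q'$ | (3) |
| 8 | $Y$ | $a$ | (1) |
| 9 | $U$ | $t$ | (2) |
| 10 | $qV$ | $p;\ p'$ | ∞; (5) |
| 11 | $p\,p'a'b't'$ | $q;\ b'$ | ∞; (4′) |
| 12 | $q\,a'b'$ | $p$ | ∞ |
| 13 | $pX'$ | $q$ | (3′) |
| 14 | $Y'$ | $a'$ | (1′) |
| 15 | $U'$ | $t'$ | (2′) |
| 16 | $x\,p'V'$ | $q'$ | (5) |
| 17, 19, 21 | $q'$ | $p'$ | ∞ |
| 18, 20, 22 | $p'$ | $q'$ | ∞ |
| 23 | $q'$ | none | |

The idea is to disguise a commutation relation between two parabolic subgroups. Reduction normally detects such a relation by pushing letters of one subgroup through letters of the other. Entries 7–10 use the extra letter $x$ to stop $a$ from passing through $q'$, and entries 13–16 use $x'$ in the same way. The remaining entries make the extra letters cancel in the group.

### 3.2 The multifraction is unital

In $G$, put $c=ab\,t^{-1}b^{-1}a^{-1}$, and let $c'$ be its primed version.

**Lemma 3.1.** We have $XY^{-1}=q'^{-1}x$ and $UV^{-1}=x^{-1}cx$. Consequently

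$$XY^{-1}UV^{-1}=q'^{-1}c\,x.$$

*Proof.* The first identity is the defining relation $q'X=xY$.

Put $\rho=axba=abxa$. The relations give

$$x\rho=axa\,ba=ax\,bab=\rho b,\qquad \rho x=ab\,axa=bab\,xa=b\rho. \tag{3.1}$$

From $t\cdot btbtb=b\cdot tbtbt$ we obtain $(tbtb)(tbtbt)^{-1}=b^{-1}t^{-1}b$. Hence

$$UV^{-1}=\rho\,b^{-1}t^{-1}b\,\rho^{-1}=x^{-1}\rho\,t^{-1}\rho^{-1}x.$$

Finally, $\rho t^{-1}\rho^{-1}=c$, because $\rho=ab\cdot xa$ and $t$ commutes with $x$ and $a$. ∎

Using the lemma and its primed version, we evaluate $\underline e$ in consecutive blocks:

$$
\begin{aligned}
e_1e_2^{-1}&=x'^{-1}\cdot qp^{-1}\cdot q'^{-1},\\
e_3e_4^{-1}&=qp^{-1}\cdot p'q'^{-1},\\
e_5e_6^{-1}&=qc^{-1}\cdot p'q'^{-1},\\
e_7e_8^{-1}e_9e_{10}^{-1}&=p'q'^{-1}\cdot c\cdot xq^{-1},\\
e_{11}e_{12}^{-1}&=pq^{-1}\cdot p'c'^{-1},\\
e_{13}e_{14}^{-1}e_{15}e_{16}^{-1}&=pq^{-1}\cdot c'\cdot x'p'^{-1}x^{-1}.
\end{aligned}
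$$

Put $\alpha=(qp^{-1})^2q$ and $\beta=(q'p'^{-1})^3q'$. The subgroups $\langle a,b,t,p,q\rangle$ and $\langle a',b',t',p',q'\rangle$ commute, and $x'$ commutes with $p'$. It follows that:

- entries 1–10 contribute $x'^{-1}\alpha\beta^{-1}xq^{-1}$;
- entries 11–16 contribute $(pq^{-1})^2x'x^{-1}$;
- entries 17–23 contribute $\beta$.

The value of $\underline e$ is therefore

$$x'^{-1}\,\alpha\,\beta^{-1}\,x\,\alpha^{-1}x'\,x^{-1}\,\beta .$$

Since $x$ commutes with $\alpha$ and $x'$, the factors $x^{\pm1}$ cancel. Since $\alpha$ commutes with $\beta$, what remains is $x'^{-1}\beta^{-1}x'\beta$. This equals 1, because $x'$ commutes with $p'$ and $q'$.

### 3.3 The multifraction is irreducible

We first determine which generators divide the entries. We claim that no sequence of commutations turns a word in the table into a word containing one side of a relation of length 3 or 6.

In $U$ and $V$, the letter $x$ occurs once. The two occurrences of $a$ are separated by both $x$ and $b$. The first two occurrences of $b$ are separated by both $a$ and $t$, and the last two by $t$. None of these separating letters commutes with the letter it separates. This excludes the factors $xax$, $axa$, $aba$, $bab$, and any alternating factor of length 6 in $b,t$.

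The words $X$ and $Y$ are alternating of length only 5. The same remarks apply to the primed words. Every other letter occurs just once in its entry, and cannot complete a side of such a relation. This proves the claim.

So all words representing an entry are related by commutations alone. A generator left-divides an entry exactly when it can be commuted to the front, and similarly on the right. The third column of the table lists all generators that divide $e_{i+1}$ on the side required by (I1)–(I3): the left for $i$ even, the right for $i$ odd.

Condition (I1) holds, since $q$ is the only generator that right-divides $Y'$.

The reason "∞" in the table means that $e_i$ is divisible, on that same side, by a generator whose label with the tested generator is $\infty$. The pair is always $\{p,q\}$ or $\{p',q'\}$. By (D), the required common multiple does not exist.

The remaining cases are covered by the next lemma and its primed version.

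**Lemma 3.2.** The following hold.

1. $a\perp Y$.
2. $t\perp\tilde U$.
3. $q'\perp Xp'$.
4. $b\perp tbaq$ and $b\perp tbap$.
5. $p'\perp qax$ and $q'\perp xp'$.

*Proof.* We use (D) and cancellation throughout.

(1) If $a\le q'xq'xq'\,y$, then $a\le xq'x\cdot q'y$. This contradicts Lemma 2.1 for the triple $(a,x,q')$.

(2) We have $\tilde U=btbt\,\rho$. Suppose $t\le btbt\,\rho y$. Then $tbtbt\le tbt\,\rho y$, so $bt\le\rho y$.

In particular, $b\le a\cdot bxay$. This gives $a\le xay$, and then $x\le y$. Write $y=xy_1$. By (3.1), $\rho y=b\rho y_1$, so

$$t\le\rho y_1=ax\,ba\,y_1.$$

As $t$ commutes with $a$ and $x$, we get $t\le bay_1$. This contradicts Lemma 2.1.

(3) If $q'\le xq'xq'x\,p'y$, then $q'xq'xq'\le q'xq'x\,p'y$. Hence $q'\le p'y$, which is impossible.

(4) Let $r\in\{p,q\}$. If $b\le tbar\,y$, then $btbtb\le bar\,y$. Hence $t\le ary$, and so $t\le ry$, which is impossible.

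(5) If $p'\le qax\,y$, then $p'\le xy$, which is impossible. If $q'\le xp'y$, then $q'\le p'y$, which is impossible too. ∎

Thus (I1)–(I3) hold. The multifraction $\underline e$ is unital, nontrivial and irreducible, so it does not reduce to a trivial multifraction. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

In this section,

$$M=\langle a,b,c\mid ab=ba,\ acac=caca,\ bcbc=cbcb\rangle^+ .$$

**Lemma 4.1.** We have $a\perp cb$ and $b\perp ca$.

*Proof.* If $a\le cby$, then (D) gives $by=aca\,z$, and then $b\le caz$ with $|z|=|y|-2$. The same holds with $a$ and $b$ exchanged. Both claims follow by induction on $|y|$. ∎

Consider

$$\underline u=aca\,/\,cbccac\,/\,bcb\,/\,aca .$$

Each entry is represented by only one word, so (I1) is clear. At level 2, $b\le cbc\cdot cac\,y$ would imply $b\le cac\,y$. At level 3, $a\le bcb\,y$ would imply $a\le cby$. Both contradict Lemma 4.1, so $\underline u$ is irreducible.

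### 4.1 Conjectures C and C_unif

*Right reduction* [D2, §5.1] is the mirror image of reduction. Its rule $\widetilde R_{i,z}$ is as follows.

- For $1<i<n$ odd: $e_{i-1}=zf_{i-1}$, the right lcm of $z$ and $e_i$ is $zf_i=e_iz'$, and $f_{i+1}=e_{i+1}z'$.
- For $i<n$ even: $e_{i-1}=f_{i-1}z$, the left lcm of $z$ and $e_i$ is $f_iz=z'e_i$, and $f_{i+1}=z'e_{i+1}$.
- For $i=n$: the last two entries are divided by $z$, on the right if $n$ is even and on the left if $n$ is odd.

Conjecture C says that any two multifractions obtained from the same one by sequences of right reductions, possibly empty, have a common reduct under ordinary reduction.

Applying $\widetilde R_{3,cbc}$, $\widetilde R_{2,aca}$ and $\widetilde R_{4,a}$ in turn gives

$$
\underline u\ \longrightarrow\ aca/cac/b/acac\ \longrightarrow\ 1/c/ab/acac\ \longrightarrow\ \underline v:=1/c/b/cac .
$$

Since $\underline u$ is irreducible, Conjecture C would force $\underline v$ to reduce to $\underline u$. We show that it does not.

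Let $g_0=1$, $g_1=e_1$, $g_2=e_1e_2^{-1},\dots$ be the partial values of a multifraction. For fixed $h\in G$, reduction preserves the property that all $g_j\le h$:

- A rule at an odd level only lowers partial values.
- A rule $R_{i,z}$ with $i$ even replaces $g_i$ by $g_iz\le g_{i+1}$, and replaces $g_{i-1}$ by $g_i(z\vee e_i)$. The latter is at most $h$, because $g_i^{-1}h\in M$ is a common right multiple of $z$ and $e_i$.

All partial values of $\underline v$ are at most $h=bcb=c^{-1}b\cdot cbc$. Hence the first entry of every reduct of $\underline v$ left-divides $bcb$, and cannot be $aca$. So Conjecture C fails in depth 4, and so does the stronger Conjecture C_unif.

### 4.2 Conjecture B

Conjecture B [D2, §4.3] says that one prescribed strategy reduces every unital multifraction to a trivial one. In depth 6, the strategy visits the levels

$$1,2,3,4,5,\quad 1,2,3,\quad 1.$$

At level $i$ it applies $R_{i,z}$, where $z$ is the gcd of the maximal elements for which that rule is defined.

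Take

$$\underline w=aca\,/\,cbccac\,/\,bcb\,/\,aca\,/\,caccbc\,/\,bcb .$$

Its first four entries form $\underline u$, which has the same value as $\underline v$. The value of $\underline w$ is thus $c^{-1}b\cdot cbc\cdot(bcb)^{-1}=1$.

The first three steps do nothing, because $\underline u$ is irreducible.

At level 4, the left divisors of $caccbc$ are its prefixes. The prefix $cacc$ has a common right multiple with $aca$, namely $cac\,(a\vee c)$. The prefix $caccb$ has none, since $a\le cac\cdot cby$ implies $a\le cby$. So the strategy takes $z=cacc$, and the fifth entry becomes $bc$.

At level 5 it takes $z=bcb$. The left lcm of $bcb$ and $bc$ is $c\cdot bcb$, so the fifth entry becomes $c$. The remaining steps have level at most 3 and do not change that entry. The result is not trivial. ∎

## 5. Proof of Theorem 3

We first treat labels in $\{2,3\}$. Detecting divisors by extreme degrees of twisted objects is an idea of Brav and Thomas [BT]. The filtration below is the usual one by linear complexes, also used in [O]. The additional ingredient is Lemma 5.2, which expresses coprimality in terms of this filtration.

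### 5.1 Twists and weights

Let $\Gamma$ be a finite simple graph. Let $M$ have generators $s_i$ indexed by its vertices, with label 3 for adjacent vertices and label 2 otherwise.

The *zigzag algebra* $Z$ over $\mathbb C$ has the following basis:

- orthogonal idempotents $\varepsilon_i$ of degree 0;
- an arrow $(i|j)\in\varepsilon_iZ\varepsilon_j$ of degree 1 for each ordered adjacent pair;
- a loop $\ell_i\in\varepsilon_iZ\varepsilon_i$ of degree 2 for each vertex.

We have $(i|j)(j|i)=\ell_i$. All other products of basis elements of positive degree are zero.

Let $\mathcal K$ be the homotopy category of bounded complexes of finitely generated graded projective left $Z$-modules. Put $P_i=Z\varepsilon_i$, and let $P_i\langle k\rangle$ be its copy generated in degree $k$. Maps $P_i\langle k\rangle\to P_j\langle k'\rangle$ correspond to elements of $\varepsilon_iZ\varepsilon_j$ of degree $k-k'$.

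We use the following standard result ([KS, §2], [HK, §4]; a proof valid for arbitrary graphs is also given in [O, §2]). The functors

$$T_iE=\operatorname{Cone}(P_i\otimes\varepsilon_iE\to E)$$

are exact autoequivalences of $\mathcal K$. They commute with both shifts and satisfy the Artin relations up to isomorphism. So each $g\in G$ defines a functor $T_g$, up to isomorphism.

We have $T_iP_i\cong P_i\langle2\rangle[1]$, and $T_jP_i\cong P_i$ for distinct nonadjacent $i,j$. For adjacent $i,j$ there are exact triangles and an isomorphism

$$
P_j\langle1\rangle\to P_i\to T_jP_i,\qquad
T_j^{-1}P_i\to P_i\to P_j\langle-1\rangle,\qquad
T_iT_jP_i\cong P_j\langle1\rangle[1]. \tag{5.1}
$$

Give a summand $P_i\langle k\rangle$ in cohomological degree $d$ the *weight* $d+k$. Thus $\langle1\rangle$ raises weights by one and $[1]$ lowers them by one. Let $\mathcal K^{\ge n}$ consist of the objects isomorphic to a complex all of whose summands have weight at least $n$. Define $\mathcal K^{\le n}$ similarly.

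By the mapping cone construction, both classes are closed under extensions. Every complex is an iterated extension of its summands. The formulas above therefore give

$$T_w\mathcal K^{\ge n}\subseteq\mathcal K^{\ge n},\qquad T_w^{-1}\mathcal K^{\le n}\subseteq\mathcal K^{\le n}\qquad(w\in M). \tag{5.2}$$

By Gaussian elimination, every object is isomorphic to a *minimal* complex, one whose differential has only entries of positive degree. Such a differential never raises the weight. We claim that

$$\mathcal K^{\le-1}=\{E:\operatorname{Hom}(E,F)=0\text{ for all }F\in\mathcal K^{\ge0}\}. \tag{5.3}$$

The inclusion $\subseteq$ holds because components of chain maps never raise the weight.

Conversely, suppose a minimal complex $E$ has largest weight $n\ge0$. Choose a summand $Q$ of weight $n$ in the least possible cohomological degree. No component of the differential enters $Q$, so the projection $E\to Q$ is a chain map. It is the identity on $Q$, so by minimality it is not null-homotopic. This proves (5.3).

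In particular, $P_i$ lies in neither $\mathcal K^{\ge1}$ nor $\mathcal K^{\le-1}$.

**Lemma 5.1.** Let $w\in M$.

(a) $T_wP_i\in\mathcal K^{\ge1}$ if and only if $s_i$ right-divides $w$.

(b) $T_w^{-1}P_i\in\mathcal K^{\le-1}$ if and only if $s_i$ left-divides $w$.

*Proof.* (a) The "if" part follows from $T_iP_i\in\mathcal K^{\ge1}$ and (5.2).

For the converse we use induction on $|w|$. Suppose $T_wP_i\in\mathcal K^{\ge1}$. Then $w\ne1$, so write $w=w_1s_j$. We may assume $j\ne i$.

If $j$ is not adjacent to $i$, then $T_{w_1}P_i\cong T_wP_i$. By induction $s_i$ right-divides $w_1$, and hence also $w$.

If $j$ is adjacent to $i$, apply $T_{w_1}$ to the first triangle in (5.1). Both outer terms then lie in $\mathcal K^{\ge1}$, so $T_{w_1}P_i$ does too. By induction $w_1=w_2s_i$. Now

$$T_wP_i\cong T_{w_2}P_j\langle1\rangle[1],$$

and the shift $\langle1\rangle[1]$ preserves weights. By induction again, $w_2=w_3s_j$. Therefore $w=w_3s_js_is_j=w_3s_is_js_i$.

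(b) Use the same induction, writing $w=s_jw_1$. It uses the second triangle in (5.1), together with $T_i^{-1}P_i\cong P_i\langle-2\rangle[-1]$ and $T_i^{-1}T_j^{-1}P_i\cong P_j\langle-1\rangle[-1]$. ∎

**Lemma 5.2.** Let $u,v\in M$ be right coprime. For every $E\in\mathcal K$,

$$E\in\mathcal K^{\ge0}\iff T_uE\in\mathcal K^{\ge0}\ \text{ and }\ T_vE\in\mathcal K^{\ge0}.$$

*Proof.* The forward implication is (5.2).

Conversely, assume the right-hand side, and suppose that $E$ is minimal with least weight $n<0$. Choose a summand $Q$ of weight $n$ in the largest possible cohomological degree. It is a shift of some $P_i$. The differential vanishes on $Q$, so $Q$ is a subcomplex and there is an exact triangle

$$(E/Q)[-1]\to Q\to E .$$

Here $(E/Q)[-1]\in\mathcal K^{\ge n+1}$. Also $T_uE\in\mathcal K^{\ge0}\subseteq\mathcal K^{\ge n+1}$. By (5.2) and closure under extensions, $T_uQ\in\mathcal K^{\ge n+1}$. Equivalently, $T_uP_i\in\mathcal K^{\ge1}$.

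By Lemma 5.1(a), $s_i$ right-divides $u$. For the same reason it right-divides $v$, a contradiction. ∎

**Proof of Theorem 3(1) for labels 2 and 3.** Put $g=u^{-1}u_1=v^{-1}v_1$, so that $u_1=ug$ and $v_1=vg$. Apply Lemma 5.2 first to $(u_1,v_1)$ and then to $(u,v)$:

$$E\in\mathcal K^{\ge0}\iff T_uT_gE,\ T_vT_gE\in\mathcal K^{\ge0}\iff T_gE\in\mathcal K^{\ge0}.$$

Thus $T_g\mathcal K^{\ge0}=\mathcal K^{\ge0}$. By (5.3), also $T_g\mathcal K^{\le-1}=\mathcal K^{\le-1}$.

Cancel the left gcd of $u$ and $u_1$ to write $g=y^{-1}y_1$, where $y,y_1\in M$ have no nontrivial common left divisor. Then $T_y^{-1}P_i\cong T_gT_{y_1}^{-1}P_i$. By Lemma 5.1(b), $y$ and $y_1$ are left-divisible by exactly the same generators. So $y=y_1=1$, and $g=1$. ∎

### 5.2 Arbitrary labels

We use the unfolding construction of Crisp and Paris [Cr, Pa], and prove the property of it that we need.

Let $M$ be any Artin–Tits monoid. Choose a positive even integer $N$ divisible by all the finite numbers $m_{rs}-1$ with $r\ne s$. Define a graph $\Gamma$ whose vertex set is a disjoint union of *fibres* $I_s$, one of size $N$ for each $s\in S$. There are no edges inside a fibre. On $I_r\cup I_s$, the graph is:

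- a disjoint union of paths with $m_{rs}-1$ vertices each, half of them starting in each fibre, if $m_{rs}<\infty$;
- a disjoint union of 4-cycles, if $m_{rs}=\infty$.

Let $M_\Gamma$ be the monoid of this graph, as in §5.1. Let $\varphi(s)\in M_\Gamma$ be the product of the commuting generators in $I_s$.

Call an element of $M_\Gamma$ *reduced* if it is represented by a reduced word of the Coxeter group. No word for a reduced element contains the square of a generator. We use two standard facts.

**(F1)** The right lcm of two reduced elements, if it exists, is reduced and involves only generators that occur in them [BS, Mi].

**(F2)** An alternating product $\varphi(r)\varphi(s)\varphi(r)\cdots$ with at most $m_{rs}$ factors is reduced. If $m_{rs}$ is finite, the two such products with $m_{rs}$ factors are equal.

For finite $m_{rs}$, (F2) is the bipartite expression of the fundamental element of type $A_{m_{rs}-1}$, whose Coxeter number is $m_{rs}$ [BS, §5]. For a 4-cycle, both neighbours of a letter occur between any two of its occurrences. The word is then reduced by Tits's solution of the word problem in Coxeter groups.

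By (F2), $\varphi$ extends to a homomorphism $M\to M_\Gamma$, and hence to a homomorphism of the groups.

**Lemma 5.3.** If a generator $\sigma\in I_s$ left-divides $\varphi(w)$, then $s$ left-divides $w$. The same holds on the right.

*Proof.* We use induction on $|w|$. Clearly $w\ne1$. Let $r$ be a generator that left-divides $w$. We may assume $r\ne s$.

Let $\pi_k=rsr\cdots$ have $k$ letters. Suppose $w=\pi_kw_k$ with $1\le k<m_{rs}$. We show that $\pi_{k+1}\le w$.

Since $\varphi(s)\varphi(\pi_k)$ is reduced, $\sigma\not\le\varphi(\pi_k)$. Hence

$$\sigma\vee\varphi(\pi_k)=\varphi(\pi_k)z,\qquad 1\ne z\le\varphi(w_k).$$

By (F1), this lcm is reduced and involves only $I_r\cup I_s$. Every generator in the fibre of the last letter of $\pi_k$ right-divides $\varphi(\pi_k)$. So $z$ must begin with a generator of the other fibre. The induction hypothesis, applied to $w_k$, gives $\pi_{k+1}\le w$.

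If $m_{rs}=\infty$, we obtain arbitrarily long divisors of $w$, which is impossible. Otherwise $\pi_{m_{rs}}\le w$, and so $s\le w$.

The statement on the right follows by reversing words. ∎

By Lemma 5.3, $\varphi$ preserves right coprimality. It is also injective on $M$: if $\varphi(sw)=\varphi(w')$, then $s\le w'$, and we cancel $s$ and use induction.

Now suppose $uv^{-1}=u_1v_1^{-1}$ with both pairs right coprime. By §5.1, $\varphi(u)=\varphi(u_1)$ and $\varphi(v)=\varphi(v_1)$. Injectivity gives Theorem 3(1).

### 5.3 Parts (2) and (3)

Part (2) follows from part (1) by the equivalences in [D2, §6.2], which include the statement about Conjecture B. We recall the short argument for depth 5.

If $e_1/\cdots/e_5$ is unital, then $(e_5e_1)e_2^{-1}=e_4e_3^{-1}$. Removing right gcds and applying part (1) gives

$$e_5e_1=z_1z_2,\qquad e_2=z_3z_2,\qquad e_3=z_3z_4,\qquad e_4=z_1z_4 .$$

The rules $R_{2,z_3}$ and $R_{3,z_4}$ produce $e_1/z_2/1/z_1/e_5$. Next, $R_{3,z_1}$ and $R_{4,e_5}$ produce $e_1/e_5e_1/e_5/1/1$. Finally, $R_{1,e_1}$ and $R_{2,e_5}$ produce the trivial multifraction. Smaller depths follow by appending entries equal to 1, which take no part in reduction.

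For part (3), we may translate so that the two elements are $1$ and $g$. Their common upper bounds are the elements $u_1\in M$ such that $g=u_1v_1^{-1}$ for some $v_1\in M$. By part (1), removing the right gcd of $u_1$ and $v_1$ always leaves the same pair $(u,v)$. Hence $u$ is the least upper bound. ∎

## 6. What remains open

The least depth at which Conjecture A fails lies between 6 and 23; we have not determined it. Our results do not decide semi-convergence for particular monoids, such as those of types $\widetilde A_2$ and $\widetilde C_2$. Nor do they decide the padded conjecture of [DHR].

## References

[BT] C. Brav and H. Thomas, *Braid groups and Kleinian singularities*, Math. Ann. 351 (2011), 1005–1017.

[BS] E. Brieskorn and K. Saito, *Artin-Gruppen und Coxeter-Gruppen*, Invent. Math. 17 (1972), 245–271.

[Cr] J. Crisp, *Injective maps between Artin groups*, in Geometric Group Theory Down Under, de Gruyter, 1999.

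[CL] J. Crisp and M. Laca, *On the Toeplitz algebras of right-angled and finite-type Artin groups*, arXiv:math/9907026.

[D1] P. Dehornoy, *Multifraction reduction I: The 3-Ore case and Artin–Tits groups of type FC*, J. Comb. Algebra 1 (2017), 185–228.

[D2] P. Dehornoy, *Multifraction reduction II: Conjectures for Artin–Tits groups*, arXiv:1606.08995.

[DHR] P. Dehornoy, D. F. Holt and S. Rees, *Multifraction reduction IV: Padding and Artin–Tits monoids of sufficiently large type*, arXiv:1701.06413.

[DW] P. Dehornoy and F. Wehrung, *Multifraction reduction III: The case of interval monoids*, arXiv:1606.09018.

[GLL] L. E. Gazdag, M. Laca and N. S. Larsen, *KMS states of quasi-free dynamics on C\*-algebras of product systems over right LCM monoids*, arXiv:2205.10786.

[HK] R. S. Huerfano and M. Khovanov, *A category for the adjoint representation*, J. Algebra 246 (2001), 514–542.

[KS] M. Khovanov and P. Seidel, *Quivers, Floer cohomology, and braid group actions*, J. Amer. Math. Soc. 15 (2002), 203–271.

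[Mi] J. Michel, *A note on words in braid monoids*, J. Algebra 215 (1999), 366–377.

[O] OpenAI, *Parabolic intersections in Artin groups*, preprint, 23 September 2026, github.com/openai/math.

[Pa] L. Paris, *Artin monoids inject in their groups*, Comment. Math. Helv. 77 (2002), 609–637.
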